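\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{Def}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\cB}{\mathcal B}
\newcommand{\fm}{\mathfrak m}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\hi}{\mathrm{hi}}
\numberwithin{equation}{section}
\title[Global well-posedness of a Whitham--Boussinesq system]{Global well-posedness of a Whitham--Boussinesq system with surface tension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the one-dimensional full dispersion Boussinesq system with surface tension $\beta$, nonlinearity parameter $\ve$ and shallowness parameter $\mu$. Its solutions were known to exist for a time of order $1/\ve$, and of order $(\mu^{1/4}/\ve)^{4/3}$ when $\beta>\frac13$. We prove that, for every $\beta>0$, they are global when the data lie in the potential well of the Hamiltonian. For data of size one this holds if $\ve\ll\mu^{1/4}$, hence in the KdV regime. No non-cavitation condition is needed. The result holds in $H^s\times H^{s+1/2}$ for $s>\frac14$, with unconditional uniqueness, and global solutions exist down to the energy space $s=0$.

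The proof combines a Strichartz estimate at the energy level, obtained from a gauge transform, with an energy carrying cubic and quartic corrections.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Full dispersion models}
Long wave models such as the KdV equation reproduce the dispersion of water waves only at low frequencies. Full dispersion models keep a shallow water nonlinearity but use the exact linear dispersion relation. A basic two-way model of this kind \cite{Lannes,KLPS} is
\begin{equation}\label{WB}
\begin{cases}
\partial_t\zeta+K_\mu(D)\partial_xv+\ve\partial_x(\zeta v)=0,\\
\partial_tv+\partial_x\zeta+\ve v\partial_xv=0,
\end{cases}
\qquad
K_\mu(\xi)=\frac{\tanh(\sqrt\mu|\xi|)}{\sqrt\mu|\xi|}(1+\beta\mu\xi^2).
\end{equation}
Here $x\in\R$, the real functions $\zeta$ and $v$ are the elevation and the surface velocity, $\ve,\mu\in(0,1]$, and $\beta>0$. The system can be written $\partial_t\zeta=-\partial_x\frac{\delta H}{\delta v}$, $\partial_tv=-\partial_x\frac{\delta H}{\delta\zeta}$, so smooth solutions conserve
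\[
H(\zeta,v)=\frac12\int_\R\big(\zeta^2+vK_\mu(D)v+\ve\zeta v^2\big)\,dx .
\]

\subsection{Time scales}
To justify \eqref{WB} as a water wave model one needs solutions up to time $1/\ve$ \cite{Lannes}. On that scale the limit system $\mu=0$ forms shocks. We ask whether, for $\mu>0$, capillary dispersion prevents singularities at all later times. The Hamiltonian can control only the norm of $L^2\times H^{1/2}$, two derivatives below the available local theory. Our goal is to show that this norm controls all higher ones.

\subsection{Former well-posedness results}
Kalisch and Pilod \cite{KP} proved local well-posedness in $H^s\times H^{s+1/2}$ for $s>\frac52$, under a non-cavitation condition; see also Wang \cite{Wang}. Paulsen \cite{Paulsen} reached the time scale $1/\ve$, uniformly in $\mu$, for $s>2$. He assumes $1+\ve\zeta_0\ge h_0>0$ if $\beta\ge\frac13$, and $\ve\zeta_0\ge-\beta/2$ if $\beta<\frac13$.

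The longest lifespan known to us is due to Kamet and Tesfahun \cite{KT}. For $\beta>\frac13$, $s>\frac{11}4$ and non-cavitating data, they obtain a time of order $(\mu^{1/4}/\ve)^{4/3}$. Related models are treated in \cite{PSTT,TS}. Global solutions for small data are known for a different system, whose nonlinear terms are smoothed by a Fourier multiplier \cite{DST,Dinvay}.

At high frequencies \eqref{WB} resembles the scalar equation $u_t+|D|^{1/2}u_x+uu_x=0$. For that equation Molinet, Pilod and Vento \cite{MPV1,MPV2} obtain well-posedness in $H^r$ for $r>\frac34$ and a priori bounds for $r>\frac12$. With $r=s+\frac12$, our uniqueness threshold matches theirs. For global existence we need a priori bounds for the system at the endpoint $r=\frac12$.

\subsection{Main results}

\begin{Def}
Let $V^s=H^s(\R)\times H^{s+1/2}(\R)$, with the norm
\[
\|(\zeta,v)\|_{V^s_\mu}^2=\|\zeta\|_{H^s}^2+\|K_\mu(D)^{1/2}v\|_{H^s}^2 .
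\]
\end{Def}
This is equivalent to the norm in \cite{Paulsen}, with constants depending only on $\beta$. Since $K_1(\xi)\sim\langle\xi\rangle$, the Sobolev constant
\[
C_\beta=\sup_{0\ne f\in H^{1/2}}\|f\|_{L^4}^4\big/\|K_1(D)^{1/2}f\|_{L^2}^4
\]
is finite.

\begin{Def}[Potential well condition]
A pair $U_0=(\zeta_0,v_0)\in V^0$ satisfies the potential well condition if
\begin{equation}\label{well}
\ve^2H(U_0)<\frac{\sqrt\mu}{2C_\beta}\qquad\text{and}\qquad
\ve^2\|K_\mu(D)^{1/2}v_0\|_{L^2}^2<\frac{2\sqrt\mu}{C_\beta}.
\end{equation}
\end{Def}

\begin{thm}\label{global}
Let $\beta>0$, $\ve,\mu\in(0,1]$ and $s>\frac14$. Assume that $U_0\in V^s$ satisfies \eqref{well}, which is the case if
\begin{equation}\label{small}
\ve\|U_0\|_{V^0_\mu}\le\tfrac12C_\beta^{-1/2}\mu^{1/4}.
\end{equation}
Then \eqref{WB} has a unique global solution $U=(\zeta,v)\in C(\R;V^s)$ with $U(0)=U_0$. It conserves $H$, and for all $t\in\R$
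\begin{align}
\|U(t)\|_{V^0_\mu}^2&\le8H(U_0),\label{b0}\\
\|\langle\sqrt\mu D\rangle^sU(t)\|_{V^0_\mu}&\le C\exp\Big(C\frac{\ve^2}{\mu}H(U_0)|t|\Big)\|\langle\sqrt\mu D\rangle^sU_0\|_{V^0_\mu},\label{bs}
\end{align}
where $C=C(\beta,s)$. The flow map is continuous into $C([-T,T];V^s)$ for every $T$.
\end{thm}

\begin{remark}
Condition \eqref{small} holds as soon as the lifespan in \cite{KT} exceeds a fixed constant. So whenever that result gives a long time, the solution is in fact global. The condition also covers $\mu\sim\ve\ll1$, where \cite{Paulsen} and \cite{KT} both give the time $1/\ve$. It imposes no pointwise bound on $\zeta_0$, and the value $\beta=\frac13$ plays no role.
\end{remark}

For data of any size, the energy norm decides whether a solution continues.

\begin{thm}\label{local}
Let $\beta>0$, $\ve,\mu\in(0,1]$, $s>\frac14$ and $R>0$. There is $T=T(\beta,\ve,\mu,R)>0$ such that every $U_0\in V^s$ with $\|U_0\|_{V^0_\mu}<R$ gives rise to a solution $U\in C([0,T];V^s)$. This solution is unique in $L^\infty(0,T;V^s)$, depends continuously on $U_0$, and conserves $H$. If its maximal time $T^*$ is finite, then $\|v(t)\|_{L^4}\to\infty$ as $t\nearrow T^*$.
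\end{thm}

Existence, without a claim of uniqueness, extends to the energy space.

\begin{thm}\label{rough}
Let $\beta>0$, $\ve,\mu\in(0,1]$ and $0\le s\le\frac14$. If $U_0\in V^s$ satisfies \eqref{well}, then \eqref{WB} has a solution $U\in C(\R;V^s)$ with $U(0)=U_0$ that satisfies \eqref{b0} and \eqref{bs}.
\end{thm}

\subsection{Strategy and outline}
After scaling and diagonalizing, the unknown is a pair $a$ whose energy norm is $\|a\|_{H^{1/2}}$. We prove two estimates, with constants depending only on a bound for this norm:
\[
\int_0^1\|a\|_{C^{1/4}}^2\,dt\lesssim\sup_{[0,1]}\|a\|_{H^{1/2}}^2,
\qquad
\frac{dE}{dt}\lesssim\big(\sup_t\|a\|^2_{H^{1/2}}+\|a\|_{C^{1/4}}^2\big)E.
\]
Here $E$ is a modified energy controlling a higher norm. The potential well argument of Payne and Sattinger \cite{PS} then gives global existence.

The first estimate uses a gauge transform, an idea due to Tao \cite{Tao} for the Benjamin--Ono equation. Ifrim and Tataru \cite{IT} combined it with a partial normal form, and frequency-dependent gauges appear in \cite{HIKK,AL}. We work on time intervals whose length depends on the frequency, as in \cite{KoTz}. The second estimate uses multilinear corrections as in \cite{CKSTT,MPV1,MPV2}. Its form, with the derivatives shared equally by two factors, is modelled on the balanced estimates of Ai, Ifrim and Tataru \cite{AIT}.

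Section \ref{prelim} collects the symbol estimates, one of which is proved in the appendix. Section \ref{apriori} contains the two estimates above, and Section \ref{diff} treats differences of solutions. The theorems are proved in Section \ref{proofs}.

\subsection{Notation}
\begin{itemize}
\item Implicit constants may depend on $\beta$. For frequencies, $N\ll M$ means that $N/M$ is below a small constant depending only on $\beta$. We write $\|\cdot\|_q=\|\cdot\|_{L^q(\R)}$, and $L^q_T$ refers to the time interval $[0,T]$.
\item The letters $N,M,\lambda$ denote elements of $\{1,2,4,\dots\}$. Fix a smooth even $\chi$, nonincreasing in $|\xi|$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Set $\chi_1=\chi$ and $\chi_N=\chi(\cdot/N)-\chi(2\cdot/N)$ for $N>1$. We write $f_N=P_Nf=\chi_N(D)f$ and $P_{\le N}=\chi(D/N)$.
\item We set $\|f\|_{C^\theta}=\sup_NN^\theta\|f_N\|_\infty$.
\item The divided difference of $g$ is $g[x,y]=\int_0^1g'(\theta x+(1-\theta)y)\,d\theta$.
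\end{itemize}

\section{Preliminary results}\label{prelim}

\subsection{Reformulation}
The change of variables
\begin{equation}\label{scale}
(\eta,u)(t,x)=\ve(\zeta,v)(\sqrt\mu\,t,\sqrt\mu\,x)
\end{equation}
reduces \eqref{WB} to the case $\ve=\mu=1$. It multiplies $H$ and both terms of the squared energy norm by $\ve^2\mu^{-1/2}$, and it turns $\langle\sqrt\mu D\rangle$ into $\langle D\rangle$. It therefore suffices to prove the theorems for $\ve=\mu=1$, which we assume from now on.

Let $m=\sqrt{K_1}$ and $\omega(\xi)=\xi m(\xi)$. The function $m$ is smooth, even and comparable to $\langle\xi\rangle^{1/2}$. On $|\xi|\ge1$, the difference $m-\sqrt{\beta|\xi|}$ is a symbol of order $-\frac32$. In particular $\omega'\sim|\xi|^{1/2}$ and $|\omega''|\sim|\xi|^{-1/2}$ for large $|\xi|$.

Set $a_\pm=\frac12(u\pm m(D)^{-1}\eta)$ and $a=(a_+,a_-)$, so that $\|a\|_{H^{s+1/2}}\sim\|(\eta,u)\|_{V^s}$. For any pair $f$, put $u_f=f_++f_-$ and $\eta_f=m(D)(f_+-f_-)$. The system becomes
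\begin{equation}\label{eq}
(\partial_t+i\sigma\omega(D))a_\sigma=Q_\sigma(a,a),\qquad\sigma=\pm,
\end{equation}
where
\[
Q=-\partial_xJ,\qquad J_\sigma(f,g)=\tfrac14\big(u_fu_g+\sigma m(D)^{-1}(\eta_fu_g+\eta_gu_f)\big).
\]
Solutions are real valued and understood in the sense of distributions. A solution in $L^\infty_TH^r$ with $r>\frac12$ belongs to $C([0,T];H^{1/2})$, by the equation and interpolation.

A \emph{mode} is a pair $k=(\xi,\sigma)$, and its phase velocity is $c=\sigma m(\xi)$. For modes $k_j$ we write $c_j$ and $\omega_j=\xi_jc_j$. The symmetric bilinear operator $Q$ has the symbol
\begin{equation}\label{q}
q(k;k_1,k_2)=-i\xi\,\frac{c+c_1+c_2}{4c},\qquad\xi=\xi_1+\xi_2 .
\end{equation}

\subsection{Multilinear forms}
For pairs $f^1,\dots,f^n$ let
\[
\Lambda(\fm;f^1,\dots,f^n)=(2\pi)^{1-n}\sum_{\sigma_1,\dots,\sigma_n}\int_{\xi_1+\dots+\xi_n=0}\fm(k_1,\dots,k_n)\prod_j\widehat{f^j_{\sigma_j}}(\xi_j).
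\]
Differentiating along the linear flow multiplies $\fm$ by $-i\Omega$, where $\Omega=\omega_1+\dots+\omega_n$.

A \emph{block} is a choice of signs $\sigma_j$ and frequencies $N_j$. Its support is the part of the hyperplane where $\xi_j\in\operatorname{supp}\chi_{N_j}$ for all $j$. Its enlarged support is defined by $|\xi_j|\le3N_j$, together with $|\xi_j|\ge N_j/3$ when $N_j>1$. Only blocks whose two largest frequencies are comparable occur.

\begin{Def}
Fix a block, and use as coordinates all the $\xi_j$ except one of largest frequency. We write $\fm\in\cS(Z)$ if $|\partial^\nu\fm|\lesssim_\nu Z\prod_jN_j^{-\nu_j}$ on the enlarged support, for every multi-index $\nu$. We write $\fm\in\cM(Z)$ if, on the support, $\fm$ is the Fourier transform of a measure of total variation $\lesssim Z$.
\end{Def}

Multiplying $\fm\in\cS(Z)$ by cutoffs equal to one on the support gives a bump function on the whole hyperplane with the same bounds. Hence $\cS(Z)\subset\cM(Z)$. The total variation is subadditive and submultiplicative, and linear substitutions of the frequencies do not increase it. By H\"older's inequality, a block on which $\fm\in\cM(Z)$ contributes
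\begin{equation}\label{holder}
|\Lambda(\fm;f^1_{N_1},\dots,f^n_{N_n})|\lesssim Z\prod_j\|f^j_{N_j}\|_{q_j},\qquad\sum_j\frac1{q_j}=1,\quad1\le q_j\le\infty .
\end{equation}
By duality the same terminology and bounds apply to bilinear operators.

\subsection{Pointwise estimates}
Let $n\in\{3,4\}$ and order a block so that $N_1\ge\dots\ge N_n$. Define
\[
\varpi=N_1^{1/2}N_3\quad\text{if }\sigma_1=\sigma_2,\qquad\varpi=N_1^{3/2}\quad\text{if }\sigma_1\ne\sigma_2 .
\]

\begin{lemma}\label{res}
We have $1/\Omega\in\cS(1/\varpi)$ in each of the following cases:
\begin{itemize}
\item[(a)] $n=3$, $N_1\gg1$, and either $N_3>1$ or $\sigma_1\ne\sigma_2$;
\item[(b)] $n=4$ and $N_3\gg N_4$;
\item[(c)] $n=4$, $\sigma_1\ne\sigma_2$ and $N_1\gg N_3$.
\end{itemize}
If $n=3$, $\sigma_1=\sigma_2$ and $N_3\ll N_1$, then
\begin{equation}\label{factor}
\Omega=-\xi_3\big(\sigma_1\omega[\xi_1,-\xi_2]-c_3\big),\qquad\big(\sigma_1\omega[\xi_1,-\xi_2]-c_3\big)^{-1}\in\cS(N_1^{-1/2}).
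\end{equation}
\end{lemma}

The proof is in the appendix. The lemma concerns only blocks with a large frequency, which is why no restriction on $\beta>0$ arises.

Two further bounds are read off from \eqref{q}. If $N$ is the output frequency and $M$ the larger input frequency, then
\begin{equation}\label{q1}
q\in\cS(N^{1/2}M^{1/2}),\qquad q/\xi\in\cS((M/N)^{1/2}).
\end{equation}
If the first input has frequency $N_1\ll N$, then $m(\xi_2)-m(\xi)\in\xi_1\cS(N^{-1/2})$, and so
\begin{equation}\label{q2}
2q+i\xi_2\mathbf 1_{\sigma_2=\sigma}\in\cS(N^{1/2}N_1^{1/2}).
\end{equation}

\subsection{Product estimates}
A weight $p\ge1$ is \emph{admissible} if it is smooth, even, nondecreasing in $|\xi|$, and $|p^{(j)}|\lesssim_j\langle\xi\rangle^{-j}p$. We set
\[
\|f\|_{(p)}^2=\sum_\sigma\|\sqrt p(D)m(D)f_\sigma\|_2^2 .
\]
For $p=\langle\xi\rangle^{2s}$ with $s\ge0$, this is equivalent to the norm of $H^{s+1/2}$. With $\delta=\frac1{16}$, the two control norms are
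\[
A=\|a\|_{C^{1/4}},\qquad B=\|a\|_{H^{1/2}}+\|a\|_{C^\delta}.
\]
If $\|a\|_{H^{1/2}}\le R$, then $\|a_\lambda\|_\infty\lesssim R$ by Bernstein's inequality. Hence, for $N\ge2$,
\begin{equation}\label{AB}
B\lesssim R+R^{3/4}A^{1/4},\qquad\sum_{\lambda\le N}\|a_\lambda\|_\infty\lesssim\min(B,R\log N).
\end{equation}

\begin{lemma}\label{prod}
For admissible $p$, the flux $J=J(a,a)$ satisfies
\[
\|J\|_{(p)}\lesssim_pB\|a\|_{(p)},\qquad\|J\|_{C^\delta}\lesssim B^2,\qquad\|J_N\|_\infty\lesssim N^{1/2}\|a\|_{H^{1/2}}^2 .
\]
\end{lemma}

\begin{proof}
Use \eqref{q1} and put the input of lower frequency in $L^\infty$. If $M\gg N$, both inputs have frequency $\sim M$. Therefore
\[
N^{1/2}\|J_N\|_2\lesssim B\sum_{M\sim N}M^{1/2}\|a_M\|_2+B\sum_{M\gg N}M^{1/2-\delta}\|a_M\|_2 .
\]
Schur's test gives the first bound. For the second, put both inputs in $L^\infty$ when $M\sim N$, and use Bernstein's inequality and the last sum above when $M\gg N$. The third follows from Bernstein's inequality and $\|u^2\|_2+\|\eta u\|_1\lesssim\|a\|_{H^{1/2}}^2$.
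\end{proof}

\section{A priori estimates}\label{apriori}

In this section $a\in L^\infty_TH^{3/4}$ is a solution of \eqref{eq} with
\begin{equation}\label{R}
\sup_{[0,T]}\|a(t)\|_{H^{1/2}}\le R\le R_0 .
\end{equation}
Constants may depend on $R_0$, but not on $R$ or on any higher norm of $a$. We abbreviate $Q=Q(a,a)$ and $J=J(a,a)$.

\subsection{Estimates for a paradifferential equation}
Fix a sign $\sigma$, a small dyadic constant $\kappa=\kappa(\beta)$ and a large frequency $N$. Write $f_\lo=P_{\le\kappa N}f$ and $f_\hi=f-f_\lo$. For $|\xi|\sim N$ and $|\xi_1|\le3\kappa N$, let $c=\sigma m(\xi)$ and
\[
\gamma(\xi,k_1)=\frac{\xi(2c+c_1)}{2c\,(\sigma\omega'(\xi)-c_1)},\qquad
\ell(\xi,k_1)=\gamma(\xi,k_1)\big(\sigma\omega[\xi,\xi-\xi_1]-c_1\big).
\]
Then $\gamma\in\cS(N^{1/2})$ is real and even in $\xi_1$, and $\ell\in\cS(N)$. Both $\omega[\xi,\xi-\xi_1]-\omega'(\xi)$ and $m(\xi-\xi_1)-m(\xi)$ belong to $\xi_1\cS(N^{-1/2})$. Comparing with \eqref{q} gives
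\begin{equation}\label{ql}
2q+i\ell\in\xi_1\cS(1)\qquad\text{when }\sigma_2=\sigma .
\end{equation}
For a symbol $g(\xi,k_1)$ and a pair $f$, set
\[
(g\star f)(x,\xi)=\sum_{\sigma_1}g\big(\xi,(D,\sigma_1)\big)f_{\lo,\sigma_1}(x).
\]
The principal part of the low--high interaction is the operator $\cT_a$ defined by
\[
\widehat{\cT_aw}(\xi)=-i\int e^{-ix\xi}(\ell\star a)(x,\xi)\,w(x)\,dx .
\]
It is bilinear in $(a_\lo,w)$, with symbol $-i\ell$.

\begin{lemma}\label{model}
Let $T\le1$ and $N\ge N_*(\beta,R_0)$. Suppose that $w\in C([0,T];L^2)$ has spectrum in $\{N/4\le|\xi|\le4N\}$ and solves
\[
(\partial_t+i\sigma\omega(D)-\cT_a)w=F+F' .
\]
Then
\[
\|w\|_{L^2_TL^\infty}\lesssim\|w(0)\|_2+N^{1/4}\|(1+B^2)w\|_{L^2_TL^2}+N^{-1/4}\|F\|_{L^2_TL^2}+\|F'\|_{L^2_TL^1}.
\]
\end{lemma}

\begin{proof}
\underline{Step 1:} \emph{The phase.}
Let $\Gamma=\gamma\star a$ and $\Theta=(\gamma c_1)\star a+\gamma\star J$. These functions are real, and \eqref{eq} gives $\partial_t\Gamma+\partial_x\Theta=0$. So there is a real function $\Psi(t,x,\xi)$ with
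\[
\partial_x\Psi=-\Gamma,\qquad\partial_t\Psi=\Theta,\qquad\Psi(0,0,\xi)=0 .
\]
By \eqref{AB} and the last bound of Lemma \ref{prod},
\begin{equation}\label{GT}
|\partial_\xi^j\Gamma|\lesssim_jN^{1/2-j}\min(B,N^{1/4}),\qquad|\partial_\xi^j\Theta|\lesssim_jN^{1-j}.
\end{equation}
Put $\Phi=x\xi-t\sigma\omega(\xi)+\Psi$. Choose real cutoffs $\psi,\tilde\psi$, smooth at scale $N$. We take $\psi=1$ for $|\xi|\in[N/5,5N]$, with support in $|\xi|\in[N/6,6N]$. We take $\tilde\psi=1$ for $|\xi|\in[N/7,7N]$, with support in $|\xi|\in[N/8,8N]$.

\smallskip\noindent
\underline{Step 2:} \emph{Kernel bounds.}
Let $\vartheta(t,x,\xi)$ be supported in $\xi\in\operatorname{supp}\psi$, with $|\partial_\xi^j\vartheta|\lesssim N^{-j}$ for $j\le3$. Define
\[
W_\vartheta(t)g(x)=\int e^{i\Phi(t,x,\xi)}\vartheta(t,x,\xi)g(\xi)\,d\xi,\qquad W=W_\psi .
\]
The kernel of $W_\vartheta(t)W_\vartheta(t')^*$ is an integral in $\xi$ with the phase
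\[
\varphi=(x-y)\xi-(t-t')\sigma\omega(\xi)+\tilde\Psi,\qquad\tilde\Psi=\Psi(t,x,\xi)-\Psi(t',y,\xi).
\]
By \eqref{GT},
\begin{equation}\label{tPsi}
|\partial_\xi^j\tilde\Psi|\lesssim_jN^{-1/4-j}\big(N|x-y|+N^{3/2}|t-t'|\big).
\end{equation}
Take $C$ large and then $N_*$ large. If $|x-y|\ge CN^{1/2}|t-t'|$, then $|\partial_\xi\varphi|\sim|x-y|$ and $|\partial^j_\xi\varphi|\lesssim N^{1-j}|x-y|$. Integration by parts bounds the kernel by $N\langle N(x-y)\rangle^{-3}$, which is at most $(N/|x-y|)^{1/2}$. Otherwise $|\partial_\xi^2\varphi|\sim N^{-1/2}|t-t'|$, and van der Corput's lemma bounds the kernel by $N^{1/4}|t-t'|^{-1/2}$. Using Schur's test when $t=t'$, we obtain
\[
\|W_\vartheta(t)\|_{L^2\to L^2}\lesssim1,\qquad\|W(t)W(t')^*\|_{L^1\to L^\infty}\lesssim N^{1/4}|t-t'|^{-1/2}.
\]
Let $I$ be an interval with $|I|\le N^{-1/2}$ and let $t_0\in I$. Then $\int_IN^{1/4}|t-t'|^{-1/2}dt'\lesssim1$. Young's inequality and the $TT^*$ argument give
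\begin{equation}\label{TT}
\|W(t)g\|_{L^2_IL^\infty}\lesssim\|g\|_2,\qquad
\Big\|\int_{t_0}^tW(t)W(t')^*F'(t')\,dt'\Big\|_{L^2_IL^\infty}\lesssim\|F'\|_{L^2_IL^1}.
\end{equation}
Next, the kernel of $W(t)W(t)^*-2\pi\psi(D)^2$ is
\[
\int_0^1\!\!\int e^{i(x-y)\xi+i\theta\tilde\Psi}\,i\tilde\Psi\,\psi^2\,d\xi\,d\theta .
\]
By \eqref{tPsi} and integration by parts it is $O(N^{3/4}\langle N(x-y)\rangle^{-2})$. Since $\psi(D)w=w$, the Cauchy--Schwarz inequality yields
\begin{equation}\label{inv}
\|2\pi w-WW^*w\|_\infty\lesssim N^{1/4}\|w\|_2 .
\end{equation}

\smallskip\noindent
\underline{Step 3:} \emph{The equation for $W^*w$.}
Let $h(y)$ and $l(t,x,y)$ be the inverse Fourier transforms in $\xi$ of $\sigma\tilde\psi\omega$ and $\tilde\psi\,(\ell\star a)$. They satisfy
\[
|h|\lesssim N^{5/2}\langle Ny\rangle^{-10},\qquad|l|\lesssim BN^2\langle Ny\rangle^{-10}.
\]
Set $\Delta=\Psi(t,x+y,\xi)-\Psi(t,x,\xi)=-\int_0^y\Gamma(t,x+y',\xi)\,dy'$. Transposing $\omega(D)$ and $\cT_a$ onto $e^{-i\Phi}$ gives
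\begin{equation}\label{dW}
\partial_t(W^*w)=W^*(F+F')-i\psi\int e^{-i\Phi}\mathcal E\,w\,dx,
\qquad
\mathcal E=\partial_t\Phi+\int(h+l)e^{-iy\xi}e^{-i\Delta}\,dy .
\end{equation}
This is justified by testing against $g\in C_c^\infty$, for which $W(t)g$ is a Schwartz function.

On the support of $\psi$, expanding $\Gamma$ as a Fourier integral in $x$ shows that
\[
\int he^{-iy\xi}(1-i\Delta)\,dy=\sigma\omega(\xi)-\big(\gamma\,\sigma\omega[\xi,\xi-\xi_1]\big)\star a,\qquad\int le^{-iy\xi}\,dy=\ell\star a .
\]
By the definitions of $\ell$ and $\Theta$, all terms of $\mathcal E$ of degree at most one in $a$ cancel. What remains is
\[
\mathcal E=\gamma\star J+\int he^{-iy\xi}(e^{-i\Delta}-1+i\Delta)\,dy+\int le^{-iy\xi}(e^{-i\Delta}-1)\,dy .
\]
By \eqref{GT}, $|\partial_\xi^j\Delta|\lesssim N^{-j}\min(N^{1/2}B|y|,N|y|)$. Thus the $j$-th $\xi$-derivatives of the two parentheses are bounded by $N^{-j}\langle Ny\rangle^j$ times $(N^{1/2}B|y|)^2$ and $N^{1/2}B|y|$, respectively. Together with $\|J\|_{C^\delta}\lesssim B^2$, this gives
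\[
|\partial_\xi^j\mathcal E|\lesssim N^{1/2-j}B^2,\qquad j\le3 .
\]
By Step 2, the term containing $\mathcal E$ in \eqref{dW} has $L^2$ norm $\lesssim N^{1/2}B^2\|w\|_2$.

\smallskip\noindent
\underline{Step 4:} \emph{Summation.}
Integrate \eqref{dW} from $t_0$, apply $W(t)$, and use \eqref{TT}, \eqref{inv} and Minkowski's inequality. Since $\|\cdot\|_{L^1_I}\le N^{-1/4}\|\cdot\|_{L^2_I}$, we obtain the asserted estimate on $I$, with $\|w(t_0)\|_2$ in place of $\|w(0)\|_2$.

If $T\le N^{-1/2}$, take $t_0=0$. Otherwise divide $[0,T]$ into intervals of length between $\frac12N^{-1/2}$ and $N^{-1/2}$. In each one choose $t_0$ with $\|w(t_0)\|_2\lesssim N^{1/4}\|w\|_{L^2_IL^2}$, and sum the squares.
\end{proof}

\subsection{Strichartz estimates for the system}

\begin{prop}\label{str}
Let $T\le1$ and $r\ge\frac12$, and suppose also that $a\in L^\infty_TH^r$. Then
\begin{equation}\label{str1}
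\|a\|_{L^2_TC^{r-1/4}}\lesssim_r\big(1+\|B^2\|_{L^2_T}\big)\|a\|_{L^\infty_TH^r}.
\end{equation}
Moreover, under \eqref{R},
\begin{equation}\label{str2}
\int_0^TA^2\,dt\lesssim R^2 .
\end{equation}
\end{prop}

\begin{proof}
Frequencies $N<N_*$ are handled by Bernstein's inequality. Let $N\ge N_*$. Since $P_NQ(a_\lo,a_\lo)=0$,
\[
(\partial_t+i\sigma\omega(D)-\cT_a)P_Na_\sigma=\big[2P_NQ_\sigma(a_\lo,a)-\cT_aP_Na_\sigma\big]+P_NQ_\sigma(a_\hi,a_\hi).
\]
Divide the symbols of the two terms on the right by $i(\sigma\omega(\xi)-\omega_1-\omega_2)$, and call the resulting bilinear operators $\cB_1$ and $\cB_2$. Their symbols belong to $\cS(N^{-1/2})$ on every block:
\begin{itemize}
\item For the first term with $\sigma_2=\sigma$, the symbol $2q\chi_N(\xi)+i\ell\chi_N(\xi_2)$ lies in $\xi_1\cS(1)$ by \eqref{ql}. The factor $\xi_1$ cancels against the one in \eqref{factor}.
\item For the first term with $\sigma_2=-\sigma$, the symbol lies in $\cS(N)$ and $\varpi\sim N^{3/2}$.
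\item For the second term, both inputs have frequency $\sim M\gtrsim N$. The symbol lies in $\cS(N^{1/2}M^{1/2})$ and $\varpi\gtrsim M^{1/2}N$.
\end{itemize}
Let $\cB=\cB_1+\cB_2$. Then $w=P_Na_\sigma-\cB(a,a)$ satisfies the hypotheses of Lemma \ref{model} with
\[
F=\cT_a\cB(a,a)-\cB_1(Q,a)-\cB_1(a,Q),\qquad F'=-\cB_2(Q,a)-\cB_2(a,Q).
\]
Define
\[
d_N=N^r\sum_{M\gtrsim N}\|a_M\|_2+B^{-1}N^{r-1}\sum_{M\sim N}\|Q_M\|_2 .
\]
Lemma \ref{prod} gives $\|d_N\|_{\ell^2}\lesssim\|a\|_{H^r}$ and $\sum_{\lambda\lesssim N}\|Q_\lambda\|_\infty\lesssim NB^2$. By \eqref{AB},
\[
\|\cB(a,a)\|_2\lesssim N^{-1/2-r}\min(B,\log N)\,d_N .
\]
At frequency $N$ the operator $\cT_a$ has $L^2$ norm $\lesssim NB$. It follows that
\[
\|w\|_2\lesssim N^{-r}d_N,\qquad\|\cB(a,a)\|_\infty\lesssim N^{-r}Bd_N,\qquad\|F\|_2\lesssim N^{1/2-r}B^2d_N .
\]
Since $r\ge\frac12$, the Cauchy--Schwarz inequality gives
\[
\|F'\|_1\lesssim N^{-1/2}\sum_{M\sim M'\gtrsim N}\|Q_M\|_2\|a_{M'}\|_2\lesssim N^{-r}\|Q\|_{H^{r-1}}\|a\|_{H^{1/2}}\lesssim N^{-r}B^2\|a\|_{H^r}.
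\]
Lemma \ref{model} now yields
\[
N^{r-1/4}\|a_N\|_{L^2_TL^\infty}\lesssim N^{-1/4}\|a\|_{L^\infty_TH^r}+\big\|(1+B^2)(d_N+N^{-1/4}\|a\|_{H^r})\big\|_{L^2_T}.
\]
Summing the squares over $N$ proves \eqref{str1}.

Now take $r=\frac12$. By \eqref{AB} we have $B^4\lesssim1+A$, so $\|A\|_{L^2_T}^2\lesssim R^2(1+\|A\|_{L^2_T})$. The left side is finite because $H^{3/4}\subset C^{1/4}$. This proves \eqref{str2}.
\end{proof}

\subsection{Energy estimates}

\begin{prop}\label{energy}
Let $p$ be admissible and $T>0$. If $a\in C([0,T];H^\infty)$ solves \eqref{eq} and satisfies \eqref{R}, then
\[
\|a(t)\|_{(p)}\le Ce^{CR^2t}\big(\|a(0)\|_{(p)}+R\big),\qquad C=C(\beta,p,R_0).
\]
\end{prop}

\begin{proof}
Write $Y=\|a\|_{(p)}$. Let $N_0$ be a large frequency, and put $\tilde p=p\,(1-\chi(\cdot/N_0))$. The bounds $|\tilde p^{(j)}|\lesssim\langle\xi\rangle^{-j}p$ are uniform in $N_0$, and so are the symbol bounds below. All forms are symmetric, so we order the blocks by $N_1\ge N_2\ge\cdots$. We abbreviate $p_*=p(N_1)$.

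\smallskip\noindent
\underline{Control of the cubic terms.}
Let $E_2=\sum_\sigma(\tilde p(D)m(D)^2a_\sigma,a_\sigma)_{L^2}$. Write $\bar c=c_1+c_2+c_3$ and $\tilde p_j=\tilde p(\xi_j)$. By \eqref{q} and symmetrization,
\[
\frac{dE_2}{dt}=\frac i6\Lambda\Big(\bar c\sum_{j=1}^3\tilde p_j\omega_j;a,a,a\Big).
\]
We therefore set
\[
E_3=\Lambda(G;a,a,a),\qquad G=\frac{\bar c}{6\Omega}\sum_{j=1}^3\tilde p_j\omega_j,
\]
with $G=0$ where $\max|\xi_j|\le N_0$. When $\sigma_1=\sigma_2=\sigma$ and $N_3\ll N_1$, the factor $\xi_3$ cancels and
\begin{equation}\label{G}
G=\frac{\sigma m(\xi_1)+\sigma m(\xi_2)+c_3}{6}\cdot\frac{\sigma(\tilde p\omega)[\xi_1,-\xi_2]-\tilde p_3c_3}{\sigma\omega[\xi_1,-\xi_2]-c_3}.
\end{equation}
On all other blocks $\varpi\sim N_1^{3/2}$. Lemma \ref{res} thus gives
\begin{equation}\label{G1}
G\in\cS(p_*N_1^{1/2})\ \text{ always},\qquad G\in\cS(p_*N_3^{1/2})\ \text{ if }\sigma_1\ne\sigma_2\text{ and }N_3\ll N_1 .
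\end{equation}
The second bound holds because $c_1+c_2\in\cS(N_3N_1^{-1/2})$ in that case.

By construction $\frac d{dt}(E_2+E_3)=3\Lambda(G;a,a,Q)=\Lambda(\fm;a,a,a,a)$, where
\[
\fm=\frac12\sum_{i<j}\fm_{ij},\qquad\fm_{ij}=\sum_{\sigma'}G(k_i,k_j,k')\,q(k';k_l,k_n).
\]
Here $\{i,j,l,n\}=\{1,2,3,4\}$ and $k'=(\xi_l+\xi_n,\sigma')$.

\smallskip\noindent
\underline{Claim:} $\fm\in\cM(p_*\varpi)$ on every block.

Decompose $\xi_l+\xi_n$ dyadically. Its frequency $M$ satisfies $M\lesssim\max(N_i,N_j)$ and $M\lesssim\max(N_l,N_n)$. By \eqref{q1} and \eqref{G1}, the corresponding piece of $\fm_{ij}$ lies in
\[
\cM\big(p_*\max(N_i,N_j)^{1/2}M^{1/2}\max(N_l,N_n)^{1/2}\big).
\]
Summing in $M$, every $\fm_{ij}$ lies in $\cM(p_*N_1^{3/2})$, and $\fm_{12},\fm_{34}\in\cM(p_*N_1^{1/2}N_3)$.

It remains to treat $\fm_{13}+\fm_{23}$ and $\fm_{14}+\fm_{24}$ when $\sigma_1=\sigma_2=\sigma$ and $N_3\ll N_1$. The argument is the same for both, so consider the first. Its terms with $\sigma'=-\sigma$ lie in $\cM(p_*N_1^{1/2}N_3)$, by \eqref{q2} and the second bound in \eqref{G1}.

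For $\sigma'=\sigma$ there is a cancellation. Let $G^\flat(x,y;k_3)$ be the right side of \eqref{G} with $(\xi_1,\xi_2)$ replaced by independent variables $(x,y)$. Define
\[
\Xi(x,y,z)=G^\flat(x,y;k_3)\,(-iy)\,\frac{\sigma m(y)+\sigma m(z)+c_4}{4\sigma m(y)}
\]
in the region $|x|\sim N_1$, $|x+y|+|y-z|\lesssim N_3$. This is a symbol of size $p_*N_1^{3/2}$. It is smooth at scale $N_1$ in $(x,y,z)$, and at scales $N_3,N_4$ in $\xi_3,\xi_4$. Since $m$ is even and $\omega$, $\tilde p\omega$ are odd, $\Xi$ is odd in $(x,y,z)$ for fixed $k_3,k_4$. The sum of the two terms is therefore
\[
\Xi(\xi_1,\xi_2+\xi_4,\xi_2)+\Xi(\xi_2,\xi_1+\xi_4,\xi_1)=\Xi(\xi_1,\xi_2+\xi_4,\xi_2)-\Xi(-\xi_2,-\xi_1-\xi_4,-\xi_1).
\]
The two points on the right differ by $(-\xi_3-\xi_4,\ \xi_4-\xi_3,\ -\xi_3-\xi_4)$. Integrating $\nabla\Xi$ along the segment between them shows that the sum lies in $\cS(p_*N_1^{1/2}N_3)$. This proves the claim.

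\smallskip\noindent
\underline{Control of the resonant quartic terms.}
Call a block resonant if neither (b) nor (c) of Lemma \ref{res} applies. On such a block $N_3\sim N_4$ and $\varpi\lesssim N_1^{1/2}N_3$. By \eqref{holder}, the resonant blocks contribute at most a constant times
\[
\sum_{N_1\sim N_2\ge N_3}p_*N_1^{1/2}N_3\,\|a_{N_1}\|_2\|a_{N_2}\|_2\,N_3^{-1/2}A^2\lesssim A^2Y^2 .
\]

\smallskip\noindent
\underline{Control of the remaining terms.}
Let $E_4$ be the sum of $\Lambda(\fm/(i\Omega);a_{N_1},\dots,a_{N_4})$ over the nonresonant blocks, in all orderings. Its symbols lie in $\cM(p_*)$. The linear part of $dE_4/dt$ cancels the nonresonant quartic terms. In the other terms one factor $a_{N_j}$ is replaced by $Q_{N_j}$. Put the two factors of highest frequency in $L^2$. By Lemma \ref{prod}, these terms are bounded by
\[
\sum_{N\sim M}p(N)\big(B^2\|Q_N\|_2+NB^3\|a_N\|_2\big)\|a_M\|_2\lesssim B^3Y^2 .
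\]

\smallskip\noindent
\underline{Conclusion.}
Only blocks with $N_1\gtrsim N_0$ occur in $E_3$ and $E_4$. By \eqref{AB},
\[
|E_3|+|E_4|\lesssim\sup_{N\gtrsim N_0}\big(N^{-1/2}\log N+N^{-1}\log^2N\big)\,Y^2 .
\]
Fix $N_0$ so that $|E_3|+|E_4|\le\frac12Y^2$. Then fix $C_1$ so that $Y^2\le E_2+C_1R^2$. The energy $E=E_2+\operatorname{Re}(E_3+E_4)+C_1R^2$ satisfies
\[
\tfrac12Y^2\le E\lesssim Y^2+R^2,\qquad\frac{dE}{dt}\lesssim(A^2+B^3)E\lesssim(A^2+R^2)E,
\]
where the last step uses \eqref{AB}. We conclude by Gr\"onwall's lemma, applying \eqref{str2} on consecutive intervals of length at most one.
\end{proof}

\section{Estimates for the difference of two solutions}\label{diff}

\begin{prop}\label{lip}
Let $r>\frac34$ and $T\le1$. Let $a,\tilde a$ be solutions of \eqref{eq} with norms at most $R_1$ in $L^\infty_TH^r$. Then
\[
\sup_{[0,T]}\|a-\tilde a\|_{H^{-1/4}}\le C(\beta,r,R_1)\|a(0)-\tilde a(0)\|_{H^{-1/4}} .
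\]
\end{prop}

\begin{proof}
We may assume $r=\frac34+\alpha$ with $0<\alpha<\frac14$. Constants depend on $\alpha$ and $R_1$. The difference $b=a-\tilde a$ solves \eqref{eq} with right side $\tilde Q=Q(a+\tilde a,b)$. Set
\[
z=\|b\|_{H^{-1/4}},\qquad z_N=N^{-\alpha}z+\sum_{M\sim N}M^{-1/4}\|b_M\|_2,
\]
so that $\sum_Nz_N^2\lesssim z^2$. Set also
\[
X=1+\|a\|_{C^{1/2+\alpha}}+\|\tilde a\|_{C^{1/2+\alpha}},\qquad Z(t)^2=z(0)^2+\int_0^tX^2z^2\,dt' .
\]
Since $B\lesssim1$, estimate \eqref{str1} gives $\|X\|_{L^2_T}\lesssim1$. By Gr\"onwall's lemma it suffices to prove $z\lesssim Z$.

Let $f$ denote either $a$ or $\tilde a$. We will use repeatedly that
\begin{equation}\label{basic}
\begin{gathered}
\|f_N\|_2\lesssim N^{-3/4-\alpha},\qquad\|f_N\|_\infty\lesssim N^{-\alpha}\min(N^{-1/4},N^{-1/2}X),\\
\|b_N\|_2\lesssim N^{1/4}z_N,\qquad\|b_N\|_\infty\lesssim N^{3/4}z .
\end{gathered}
\end{equation}
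The first line also holds for $b$.

\smallskip\noindent
\underline{Step 1:} \emph{Decomposition of the nonlinear terms.}
Let $u=u_f$. For $N\gg1$ we claim that
\begin{equation}\label{dec}
P_N\tilde Q=-u_\lo\partial_xb_N+F_N+F_N',\qquad P_NQ(f,f)=-u_\lo\partial_xf_N+F''_N,
\end{equation}
with remainders satisfying
\begin{equation}\label{F}
\|F_N\|_2\lesssim N^{3/4}Xz_N,\qquad\|F'_N\|_1\lesssim N^{1/2-\alpha}z,\qquad\|F''_N\|_2\lesssim N^{-1/4-\alpha}X .
\end{equation}
Indeed, $\xi_2(\chi_N(\xi)-\chi_N(\xi_2))\in\xi_1\cS(1)$ and $\sum_\lambda\lambda^{1/2}\|f_\lambda\|_\infty\lesssim X$. So \eqref{q2} gives, for any pair $g$,
\begin{equation}\label{com}
\|2P_NQ(f_\lo,g)+u_\lo\partial_xg_N\|_2\lesssim N^{1/2}X\sum_{M\sim N}\|g_M\|_2 .
\end{equation}
Now write $\tilde Q=2Q(f_\lo,b)\pm Q(b_\lo,b)+Q((a+\tilde a)_\hi,b)$, and apply \eqref{com} to the first term. For the other two we use \eqref{q1} and \eqref{basic}.

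If both inputs have frequency $\lesssim N$, the input of frequency $\sim N$ goes in $L^\infty$ and the other, a piece of $b$, goes in $L^2$. The resulting $L^2$ bound is $N\cdot N^{-1/2-\alpha}X\cdot N^{1/4}z$. Inputs of frequency $M\gg N$ make up $F'_N$, whose $L^1$ norm is at most
\[
\sum_{M\gg N}N^{1/2}M^{1/2}M^{-3/4-\alpha}M^{1/4}z\lesssim N^{1/2-\alpha}z .
\]
The bound on $F''_N$ follows from \eqref{com} with $g=f$ and from
\[
\|P_NQ(f_\hi,f_\hi)\|_2\lesssim\sum_{M\gtrsim N}N^{1/2}XM^{-3/4-\alpha}.
\]
The same splitting, into inputs of frequency $\lesssim\lambda$ and $\gg\lambda$, gives for every $\lambda\ge1$
\begin{equation}\label{low}
\|P_\lambda Q(f,f)\|_\infty\lesssim\lambda^{1/2}X,\qquad\|P_\lambda\tilde Q\|_2\lesssim\lambda^{5/4}z .
\end{equation}
For the first bound, put both inputs in $L^\infty$. For the second, use $\sum_M\|f_M\|_\infty\lesssim1$ for the low inputs, and Bernstein's inequality with the above $L^1$ bound for the high ones.

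\smallskip\noindent
\underline{Step 2:} \emph{A Strichartz estimate for $b$.}
Take $f=a$. By \eqref{q2} and \eqref{ql}, the operator $\cT_a+u_\lo\partial_x$ has $L^2$ norm $\lesssim N^{1/2}X$ at frequency $N$. Apply Lemma \ref{model} on $[0,t]$ to each component of $b_N$, using \eqref{dec} and \eqref{F}. For $N\ge N_*$ we obtain
\begin{equation}\label{strb}
\|b_N\|_{L^2(0,t;L^\infty)}\lesssim N^{1/2}Z(t).
\end{equation}

\smallskip\noindent
\underline{Step 3:} \emph{The modified energy.}
With $\tau_j=\xi_j\langle\xi_j\rangle^{-1/2}/c_j$, formula \eqref{q} gives
\[
\frac{d}{dt}z^2=\sum_{f=a,\tilde a}\Lambda(\tilde\fm;b,b,f),\qquad\tilde\fm=\frac i4\,\bar c\,(\tau_1+\tau_2).
\]
In a block, let $\lambda$ be the lowest frequency. The other two frequencies are comparable, and we denote both by $N$ in the estimates. The block has \emph{type I} if $\lambda$ is carried by $f$, and \emph{type II} otherwise.

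Always $\tilde\fm\in\cS(N^{1/2})$. For type I with $\sigma_1=\sigma_2$ and $\lambda\ll N$ we also have $\tau_1+\tau_2\in\cS(\lambda/N)$, because $\tau$ is an odd symbol of order zero. Hence $\tilde\fm\in\cS(\varpi/N)$ on all blocks of type I.

Let $N_0\gg N_*$. Blocks with all frequencies at most $N_0$ contribute $O_{N_0}(z^2)$. Blocks with $\lambda=1$ and equal signs in the two other entries contribute $O(z^2)$. Indeed, by \eqref{basic} they are bounded by $z_N^2$ for type I and by $N^{-\alpha}z^2$ for type II.

On the remaining blocks Lemma \ref{res}(a) applies. The symbol $\tilde G=\tilde\fm/(i\Omega)$ lies in $\cS(1/N)$ for type I and in $\cS(1/\lambda)$ for type II. Let $\tilde E_3$ be the sum of $\Lambda(\tilde G;b_{N_1},b_{N_2},f_{N_3})$ over these blocks and both choices of $f$. Each term is $O(\lambda^{-1/4}N^{-1/2}z^2)$. So we can fix $N_0$ with $|\tilde E_3|\le\frac12z^2$.

It follows that $\frac d{dt}(z^2+\tilde E_3)$ equals $O(z^2)$ plus the terms of $\tilde E_3$ in which one factor is replaced by its nonlinearity. We extend $\tilde G$ from each block as a bump function. We use \eqref{low} for the factor of frequency $\lambda$, and \eqref{dec} for the two others.

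\smallskip\noindent
\underline{Step 4:} \emph{The transport terms.}
The two terms containing $u_\lo\partial_x$ must be taken together. Their cutoffs defining $u_\lo$ may differ, but the difference has frequency $\sim N$ and is $O(N^{-1/2}X)$ in $L^\infty$.

For a common $u_\lo$, let $\xi',\xi''$ be the two high frequencies, $\xi_0$ the low one, and $\xi_4$ that of $u_\lo$. Thus $\xi'+\xi''+\xi_0+\xi_4=0$. Regard $\tilde G$ as a function of its first high frequency and its low frequency. Up to a constant, the combined symbol is
\[
\xi'\tilde G(\xi'+\xi_4,\xi_0)+\xi''\tilde G(\xi',\xi_0)
=\xi_4\,\xi'\!\int_0^1\partial_1\tilde G(\xi'+\theta\xi_4,\xi_0)\,d\theta-(\xi_0+\xi_4)\tilde G(\xi',\xi_0).
\]
We have $\|\partial_xu_\lo\|_\infty\lesssim N^{1/2}X$ and $\|u_\lo\|_\infty\lesssim1$. So the transport terms split into two parts, which obey the bound \eqref{holder} for $\tilde G$ multiplied by $N^{1/2}X$ and by $\lambda$, respectively.

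\smallskip\noindent
\underline{Step 5:} \emph{Summation.}
By \eqref{basic}, \eqref{F} and \eqref{low}, a block of type I contributes at most
\begin{align*}
&N^{-1}\|b_N\|_2^2\Big(\|P_\lambda Q(f,f)\|_\infty+(N^{1/2}X+\lambda)\|f_\lambda\|_\infty\Big)\\
&\qquad+N^{-1}\|f_\lambda\|_\infty\Big(\|F_N\|_2\|b_N\|_2+\|F'_N\|_1\|b_N\|_\infty\Big)\\
&\lesssim\big((\lambda/N)^{1/2}+\lambda^{-1/4}\big)Xz_N^2+\lambda^{-1/4}N^{-1/2-\alpha}z\|b_N\|_\infty .
\end{align*}
A block of type II contributes at most
\begin{align*}
&\lambda^{-1}\big(\|P_\lambda\tilde Q\|_2+\lambda\|b_\lambda\|_2\big)\|b_N\|_2\|f_N\|_\infty\\
&\qquad+\lambda^{-1}\|b_\lambda\|_\infty\Big(\big(N^{1/2}X\|b_N\|_2+\|F_N\|_2\big)\|f_N\|_2+\|F'_N\|_1\|f_N\|_\infty+\|b_N\|_2\|F''_N\|_2\Big)\\
&\lesssim\big((\lambda/N)^{1/4}+\lambda^{-1/4}\big)N^{-\alpha}Xz^2 .
\end{align*}
Sum over $\lambda\lesssim N$ and over $N$, and integrate in time. For the term containing $\|b_N\|_\infty$, use the Cauchy--Schwarz inequality and \eqref{strb}. The result is $z(t)^2\lesssim Z(t)^2$.
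\end{proof}

\section{Proof of Theorems \ref{global}, \ref{local} and \ref{rough}}\label{proofs}

We keep $\ve=\mu=1$ and identify $U=(\eta,u)$ with $a$. By the symmetry $(\eta,u)(t)\mapsto(\eta,-u)(-t)$, it suffices to consider $t\ge0$.

\medskip\noindent
\underline{Step 1:} \emph{Smooth solutions.}
We use the energy of \cite{KP,Wang}, with a lower order term in place of the non-cavitation condition. Let $U_0\in H^\infty$, and let $\Pi$ be the sharp Fourier projection onto a bounded symmetric interval. Applying $\Pi$ to the data and to the nonlinear terms gives an ordinary differential equation in $\Pi L^2$. For an integer $n\ge3$ set
\[
\mathcal E_n=\|\partial_x^n\eta\|_2^2+\|m(D)\partial_x^nu\|_2^2+\int\eta(\partial_x^nu)^2 .
\]
We claim that $|\mathcal E_n'|\le C_n(\|U\|_{V^3})\|U\|_{V^n}^2$, uniformly in $\Pi$.

In the derivative of the first two terms the linear contributions cancel. For the nonlinear ones we use the Leibniz rule, interpolation, integration by parts and the bound
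\[
\|[m(D)\partial_x^n,u]\partial_xu\|_2\lesssim\|u\|_{H^2}\|u\|_{H^{n+1/2}},
\]
which follows from the mean value theorem on the Fourier side. All terms are then acceptable except $-2\int\eta\,\partial_x^n\eta\,\partial_x^{n+1}u$. The derivative of the third term is
\[
\int\eta_t(\partial_x^nu)^2-2\int\eta\,\partial_x^nu\,\partial_x^{n+1}\eta-2\int\Pi(\eta\partial_x^nu)\,\partial_x^n(uu_x).
\]
After an integration by parts, the middle integral cancels the exceptional term up to an acceptable error. The first integral is acceptable since $\|\eta_t\|_{H^1}\le C(\|U\|_{V^3})$. The last is acceptable by the duality of $H^{1/2}$ and $H^{-1/2}$. This proves the claim. The derivative of $\|U\|_{V^0}^2$ obeys the same bound.

As long as $\|\eta\|_\infty\le C\|U_0\|_{V^3}+1$, interpolation gives $\mathcal E_n+C_n'\|U\|_{V^0}^2\sim\|U\|_{V^n}^2$ for a suitable $C_n'$. A continuity argument with $n=3$, using also the bound on $\eta_t$, provides a time depending only on $\|U_0\|_{V^3}$. Up to that time all $V^n$ norms are bounded uniformly in $\Pi$. By compactness we obtain a smooth solution, and it is unique by Proposition \ref{lip}.

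Proposition \ref{energy} with $p=\langle\xi\rangle^6$ now shows that \emph{a smooth solution continues as long as its $V^0$ norm stays bounded}.

\medskip\noindent
\underline{Step 2:} \emph{The energy norm for a short time.}
Put $\rho=\eta+\frac12u^2$ and $y=\|m(D)u\|_2^2$. Then
\begin{equation}\label{H}
2H=\|\rho\|_2^2+y-\tfrac14\|u\|_4^4,\qquad\partial_tu=-\partial_x\rho .
\end{equation}
Let $e=(\|\rho\|_2^2+y)^{1/2}$ and $e_0=e(0)+1$. A bound on $e$ is equivalent to a bound on $\|U\|_{V^0}$. As long as $e\le2e_0$, we have $\|u(t)-u(0)\|_{H^{-1}}\le2e_0t$. Interpolating with $H^{1/2}$ gives
\[
\|u(t)-u(0)\|_4\lesssim\|u(t)-u(0)\|_{H^{1/4}}\lesssim t^{1/6}e_0 .
\]
Conservation of $H$ then yields $e(t)^2\le e(0)^2+Ct^{1/6}e_0^4$. So smooth solutions exist and satisfy $e\le2e_0$ up to a time $T\sim e_0^{-12}$.

\medskip\noindent
\underline{Step 3:} \emph{The energy norm in the potential well.}
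By \eqref{H},
\[
2H\ge\|\rho\|_2^2+y-\tfrac14C_\beta y^2 .
\]
At $y=2/C_\beta$ the right side is at least $1/C_\beta$. Under \eqref{well} we have $2H<1/C_\beta$ and $y(0)<2/C_\beta$, so $y(t)<2/C_\beta$ by continuity. It follows that $\|\rho\|_2^2+\frac12y\le2H$, and
\[
\|\eta\|_2\le\|\rho\|_2+\tfrac12C_\beta^{1/2}y\le\|\rho\|_2+(y/2)^{1/2}\le2\sqrt H .
\]
Together with $y\le4H$, this gives \eqref{b0}. By Step 1, smooth solutions starting in the well are global. In the well we also have $H\lesssim\|U_0\|_{V^0}^2$. So Proposition \ref{energy}, with $R^2\sim H$ and $R_0=R_0(\beta)$, gives \eqref{bs} for these solutions.

Finally, $2H\le\|U_0\|_{V^0}^2+C_\beta^{1/2}\|U_0\|_{V^0}^3$. Hence \eqref{small} implies $2H\le3/(8C_\beta)$ and $y(0)\le1/(4C_\beta)$, and therefore \eqref{well}.

\medskip\noindent
\underline{Step 4:} \emph{Existence of solutions for $s\ge0$.}
Let $\mathcal K\subset V^s$ be compact. Choose frequencies $M_j\ge4M_{j-1}$ such that $\|\mathbf 1_{|D|\ge M_j}U_0\|_{V^s}^2\le2^{-j}$ for all $U_0\in\mathcal K$. The weight
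\[
p(\xi)=\langle\xi\rangle^{2s}\Big(1+\sum_{j\ge1}\big(1-\chi(\xi/M_j)\big)\Big)
\]
is admissible, $\mathcal K$ is bounded for $\|\cdot\|_{(p)}$, and $p(\xi)\langle\xi\rangle^{-2s}\to\infty$.

For $U_0\in\mathcal K$, consider the smooth solutions with data $P_{\le N}U_0$. Let $T$ be given by Step 2. If $U_0$ satisfies the open condition \eqref{well}, let $T$ be arbitrary and $N$ large. By Proposition \ref{energy}, these solutions are uniformly bounded for $\|\cdot\|_{(p)}$ on $[0,T]$. Their time derivatives are bounded in $H^{-2}$.

By the Arzel\`a--Ascoli theorem, a subsequence converges weakly at each time, with $u$ converging strongly in $C([0,T];L^2_{\rm loc})$. This suffices to pass to the limit in $\eta u$ and $u^2$. The limit is a solution with data $U_0$, and it is bounded for $\|\cdot\|_{(p)}$. Its high frequencies are therefore uniformly small in $V^s$. It is also Lipschitz in time with values in $H^{-2}$, so it belongs to $C([0,T];V^s)$.

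Under \eqref{well}, a diagonal argument gives a global solution. The bounds \eqref{b0} and \eqref{bs} pass to the limit. This proves Theorem \ref{rough} and the existence statements in the other two theorems.

\medskip\noindent
\underline{Step 5:} \emph{Uniqueness and continuous dependence.}
Let $s>\frac14$. Uniqueness in $L^\infty_TV^s$ follows from Proposition \ref{lip} with $r=s+\frac12$.

Let $U_0^n\to U_0$ in $V^s$, and apply Step 4 to the compact set formed by the sequence and its limit. The high frequencies of the solutions $U^n$ and $U$ are small in $C([0,T];V^s)$, uniformly in $n$. Their low frequencies converge by Proposition \ref{lip}, applied on consecutive unit intervals. Thus $U^n\to U$ in $C([0,T];V^s)$. In particular, conservation of $H$ extends from smooth solutions to all solutions in this class.

\medskip\noindent
\underline{Step 6:} \emph{The blow-up alternative.}
The local existence time depends only on $e(0)$. Hence $T^*<\infty$ forces $e(t)\to\infty$ as $t\nearrow T^*$. By \eqref{H}, this is equivalent to $\|u(t)\|_4\to\infty$. Undoing the scaling \eqref{scale} completes the proofs. \qed

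\section{Final comments}
Three questions are not settled here. First, we do not prove uniqueness for $0\le s\le\frac14$; the sum defining $F'_N$ in Section \ref{diff} uses $r>\frac34$. Second, we do not know whether solutions outside the potential well can blow up. For data of size one and $\ve\gg\mu^{1/4}$, we do not improve the time $1/\ve$ of \cite{Paulsen}. Third, \eqref{bs} keeps higher norms bounded up to time $\mu/\ve^2$, but with the weight $\langle\sqrt\mu D\rangle^s$. It does not give bounds in $V^s_\mu$, $s>0$, that are uniform as $\mu\to0$.

\appendix
\section{Proof of Lemma \ref{res}}
Each $\omega_j$ lies in $\cS(N_j^{3/2})$. If $\sigma_1=\sigma_2$ and $N_3\ll N_1$, then
\[
\omega_1+\omega_2=\sigma_1(\xi_1+\xi_2)\,\omega[\xi_1,-\xi_2].
\]
Here $\omega[\xi_1,-\xi_2]$ lies in $\cS(N_1^{1/2})$ and is comparable to $N_1^{1/2}$, while $|c_3|\lesssim N_3^{1/2}$. This proves \eqref{factor}. It also shows that $\Omega\in\cS(\varpi)$ on every block. It remains to prove $|\Omega|\gtrsim\varpi$ in cases (a)--(c).

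If $\sigma_1\ne\sigma_2$ and $N_3\ll N_1$, then $\omega_1$ and $\omega_2$ have the same sign and dominate the other terms. So $|\Omega|\sim N_1^{3/2}$. In all other cases $\varpi\sim N_1^{1/2}N_3$.

For three frequencies with sum zero, the absolute values are $y\le x\le x+y$. We have $m(y)\le1+\sqrt{\beta y}$, and $\omega'(\xi)\ge\frac54\sqrt{\beta\xi}$ for large $\xi$. For large $x$ and any choice of signs, it follows that
\[
|\Omega|\ge\omega(x+y)-\omega(x)-\omega(y)\ge y\Big(\tfrac54\sqrt{\beta x}-1-\sqrt{\beta x}\Big)\gtrsim y\sqrt x .
\]
This proves (a).

For (b), apply the last inequality to $(\xi_1+\xi_4,\xi_2,\xi_3)$. Replacing $\xi_1$ by $\xi_1+\xi_4$ and dropping $\omega_4$ changes $\Omega$ by $O(N_1^{1/2}N_4)$. This is negligible compared with $N_1^{1/2}N_3$ when $N_3\gg N_4$. \qed

\end{document}
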